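# Singular surfaces in complex and real pencils: one multiplicity formula and a sharp real count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Markwig–Markwig–Shustin correspondence theorem for singular tropical surfaces. All multiplicities come from one lattice index, and the proof uses neither the classification of singular tropical surfaces nor a separate construction for each circuit. We also reprove and sharpen their theorem on real pencils: there is a generic real pencil of surfaces of degree $d$ in $\mathbb P^3$ all of whose $4(d-1)^3$ singular members are real.

## 1. Introduction

### 1.1. Main goal

Mikhalkin's correspondence theorem [Mi] reduces the enumeration of curves on toric surfaces to combinatorics. Markwig, Markwig and Shustin [MMS] carried this method over to singular surfaces in toric three-folds. Their correspondence theorem gives the number $\mathrm{mt}(S,\bar x)$ of singular algebraic surfaces that pass through given points and tropicalize to a given tropical surface $S$. In particular, it computes the degree of the discriminant as

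$$\deg \mathrm{Sing}(\Delta)=\sum_S \mathrm{mt}(S,\bar x).\tag{1}$$

From it they deduce that a generic real pencil of surfaces of degree $d$ can have $\frac32d^3+O(d^2)$ real singular members [MMS, Theorem 5.1].

Their proof starts from the classification in [MMS1] and treats five types of circuits, each with its own equations and Jacobian. Our goal is a simpler proof of both statements.

### 1.2. Main results

The first result (Theorem 4.1) is the correspondence theorem in a uniform form. A tropical singular point $y\in S$ contributes

$$\Big|\sum_{\omega\in J}\gamma(\omega)\Big|\cdot[\mathbb Z^3:\Lambda]\tag{2}$$

to $\mathrm{mt}(S,\bar x)$. Here $\gamma$ is the primitive affine relation of the circuit, and $J$ is the set of lattice points that the lattice path leaves disconnected from the rest. The lattice $\Lambda$ is generated by the differences of exponents whose tropical monomials agree at $y$. The proof consists of a dimension count and a determinant. In Section 4.2 we read off the multiplicities of [MMS] from (2).

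We use Kapranov's parametrization of the discriminant [Ka]. Dickenstein, Feichtner and Sturmfels tropicalized it, and their determinantal formula for the extreme monomials of the discriminant [DFS, Theorem 1.2] is the closest precedent for (2); see also [ST]. The level-set criterion for singularity goes back to [DFS, DT, MMS1], and the count of level sets appears in Sinichkin's work [Si, Corollary 2.3]. The list of lattice paths is that of [MMS, Lemma 3.2]. We prove what we need of these ingredients. The simplification comes from writing the point conditions in coordinates adapted to the level sets, where they have the same form for all circuits.

The second result answers the following question of [MMS].

**Question:** *What is the largest number of real singular members of a generic real pencil of surfaces of degree $d$?*

The answer is $4(d-1)^3$, the complex number (Theorem 5.1). The proof works in $\mathbb P^n$ for every $n\ge3$, and so also answers [Si, Question 1.1]. For an arbitrary Newton polytope we obtain the optimal leading term (Theorem 5.2).

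The shortest earlier proof of the bound $\frac32d^3+O(d^2)$ that we know is [MMSS, Lemma 2.2]. It obtains $2(d-1)^3$ real members by dividing a sum of one-variable polynomials by a translate of itself and sending the translation to infinity. Lemma 5.4 keeps the separated variables but needs no limit: one explicit function and Rolle's theorem give the same number. This is a modest saving. The larger gain is that a single limit, differently chosen, gives the sharp count. The best previous leading term known to us is $\frac52d^3$ [Si, Theorem 1.1]. For plane curves the sharp count is due to Kharlamov and to Bertrand; see [MMSS].

Section 5 depends only on Section 2.1. We do not treat the by-product [MMS, Theorem 6.1] on the number of tropical singular points.

## 2. Preliminaries

### 2.1. Generic pencils

Let $\mathbb K$ be the field of convergent Puiseux series in $t$. Write $\operatorname{ord}$ for the order in $t$, and put $\mathrm{Val}=-\operatorname{ord}$.

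Let $\Delta\subset\mathbb R^3$ be a convex lattice polytope, $A=\Delta\cap\mathbb Z^3$ and $N=|A|-2$. The polynomials $\varphi=\sum_{\omega\in A}a_\omega Z^\omega$ form, up to scale, a space $\mathbb P^{N+1}$. The discriminant $\mathrm{Sing}(\Delta)$ is the closure of the set of polynomials having a singular point in the torus. As in [MMS], we assume that the differences of points of $A$ generate $\mathbb Z^3$ and that $\mathrm{Sing}(\Delta)$ is a hypersurface.

The discriminant is the dual variety of the toric three-fold $X$ embedded by the monomials of $A$. We use two classical facts.

**(G1)** By biduality [GKZ, Chapter 1, §1], $X$ is the dual of $\mathrm{Sing}(\Delta)$, which is therefore not a hyperplane. Moreover, the incidence variety

$$I=\{(\varphi,q): q\in(\mathbb K^*)^3\text{ is a singular point of }\varphi\}$$

maps birationally to $\mathrm{Sing}(\Delta)$. Hence the preimage in $I$ of a general pencil consists of $\deg\mathrm{Sing}(\Delta)$ reduced points $(\varphi,q)$. The polynomials $\varphi$ are distinct and have no zero coefficient.

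**(G2)** A general hyperplane section of an irreducible nondegenerate projective variety of dimension at least two is irreducible and spans the hyperplane [Ha, Proposition 18.10]. Hence the base locus in $X$ of a general pencil is irreducible, and $N$ general points of it cut out the pencil.

We call a pencil *generic* if it has the properties in (G1) and (G2). We call a configuration of $N$ points of the torus *generic* if it cuts out a generic pencil. By (G2), the generic configurations contain a dense Zariski open set, so they exist with any prescribed valuations. All of this holds equally over $\mathbb C$ and in any dimension $n\ge3$.

### 2.2. Singular tropical surfaces

Let

$$L=\Big\{u\in\mathbb K^A:\ \sum u_\omega=0,\ \sum u_\omega\,\omega=0\Big\},\qquad \dim L=N-2,$$

be the space of affine relations of $A$. The polynomial $\varphi$ is singular at $q$ exactly when $u=(a_\omega q^\omega)_\omega$ lies in $L$. Thus $I\cong\mathbb P(L)\times(\mathbb K^*)^3$.

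A function $\nu:A\to\mathbb Q$, taken up to an additive constant, defines a tropical surface $S_\nu$. It is the weighted corner locus of $x\mapsto\max_\omega(\langle x,\omega\rangle-\nu(\omega))$. For $y\in\mathbb Q^3$ put $w(\omega)=\nu(\omega)-\langle y,\omega\rangle$. We call $(\nu,y)$ a *singular pair* if

$$\text{every }\omega\in A\text{ lies in the affine span of }\{\omega'\in A\setminus\{\omega\}:\ w(\omega')\le w(\omega)\}.\tag{$*$}$$

**Lemma 2.1.** *If $(\varphi,q)\in I$ and all $a_\omega\neq0$, then $\nu(\omega)=\operatorname{ord}a_\omega$ and $y=\mathrm{Val}(q)$ form a singular pair.*

**Proof.** We have $\operatorname{ord}u_\omega=w(\omega)$. Suppose that $(*)$ fails at $\omega$. Choose a rational affine function $\lambda$ that vanishes on the indicated set but not at $\omega$. Then the sum $\sum_{\omega'}\lambda(\omega')u_{\omega'}=0$ has a unique term of lowest order, which is impossible. ∎

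The assumption $a_\omega\ne0$ loses no tropical surface or tropical singular point. Indeed, by (G1) some element of $L$ has no zero coordinate, and we may add it to $u$ after multiplying it by a high power of $t$.

## 3. Lattice paths and circuits

### 3.1. Point constraints on a line

Fix $v\in\mathbb Q^3$ such that $\ell=\langle v,\cdot\rangle$ is injective on $A$. Number the points $\omega_0,\dots,\omega_{N+1}$ of $A$ by increasing $\ell$. Take $\bar x=(x_1,\dots,x_N)$ with $x_i=M_iv$, where $M_1<\dots<M_N$ are rational.

For a pair $e=(a,b)$ of distinct points of $A$, define the slope

$$\sigma_e(\nu)=\frac{\nu(b)-\nu(a)}{\ell(b)-\ell(a)}.$$

A sequence $\Gamma$ of $N$ such pairs gives a linear map $\sigma_\Gamma:\mathbb Q^A\to\mathbb Q^N$. A partition of $A$ gives a subspace $V\subset\mathbb Q^A$, consisting of the sums of a linear function and a function constant on each block. We assume:

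**(G3)** The vector $M=(M_1,\dots,M_N)$ lies in no proper subspace of $\mathbb Q^N$ of the form $\sigma_\Gamma(V)$ or $\sigma_\Gamma(V\cap\{\sigma_e=\sigma_{e'}\})$.

This excludes finitely many proper subspaces. It therefore holds in Mikhalkin's position $0\ll M_1\ll\dots\ll M_N$, which is the setting of [MMS].

Let $E_i\subset A$ be the set where $\nu-M_i\ell$ is minimal. Then $S_\nu\supset\bar x$ means that $|E_i|\ge2$ for all $i$. In this case let $e_i$ consist of the first and the last point of $E_i$, and call $\Gamma=(e_1,\dots,e_N)$ the *lattice path* of $\nu$.

For $a\in E_i$ and $b\in E_{i+1}$, adding the two minimality inequalities gives $\ell(a)\le\ell(b)$. So the $N$ edges $e_i$ cover disjoint runs of the $N+1$ steps $(\omega_k,\omega_{k+1})$. This leaves two kinds of paths:

- $\Gamma_k$, for $0\le k\le N+1$, joins the consecutive points of $A\setminus\{\omega_k\}$. We put $J=\{\omega_k\}$.
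- $\Gamma_{k,k+1}$, for $1\le k\le N-1$, consists of all steps except $(\omega_k,\omega_{k+1})$. We put $J=\{\omega_{k+1},\dots,\omega_{N+1}\}$.

In both cases, taking differences along the edges defines a surjection

$$\partial:\mathbb Z^A\to\mathbb Z^N,\qquad \ker\partial=\mathbb Z\mathbf 1_A+\mathbb Z\mathbf 1_J.\tag{3}$$

### 3.2. The level sets of a singular pair

Let $(\nu,y)$ be a singular pair with $S_\nu\supset\bar x$. Let $h_1<\dots<h_m$ be the values of $w$, and $B_1,\dots,B_m$ its level sets. Write $r(\omega)=r$ for $\omega\in B_r$. Let $V$ be the subspace given by this partition.

**Lemma 3.1.**

1. *We have $m=N-2$. The space $L$ has a basis of primitive integer vectors $\gamma_1,\dots,\gamma_m$, where $\gamma_r$ is supported on $B_1\cup\dots\cup B_r$ and is nowhere zero on $B_r$. The set $C=B_1$ is a circuit (a minimal affinely dependent set) with relation $\gamma=\gamma_1$.*
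2. *We have $V=\gamma^\perp$ and $\gamma(J):=\sum_{\omega\in J}\gamma(\omega)\ne0$. Each element of $V$ has a unique expression $\omega\mapsto c_{r(\omega)}+\langle\beta,\omega\rangle$ with $c\in\mathbb Q^m$ and $\beta\in\mathbb Q^3$.*
3. *For each $i$, either $|E_i|=2$, or $E_i=C$ and $|C|=3$.*
4. *The function $\nu$ is the restriction of the convex function dual to $S_\nu$. In particular, $S_\nu$ determines $\nu$, and $C=\mathrm{Conv}(C)\cap\mathbb Z^3$.*

**Proof.** Let $L_r\subset L$ consist of the relations supported on $B_1\cup\dots\cup B_r$. It is defined over $\mathbb Q$. By $(*)$, for each $\omega\in B_r$ some element of $L_r$ is nonzero at $\omega$. Hence $0=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_m=L$, and

$$\dim V\le m+3\le N+1.$$

On the other hand, $\nu\in V$ and $\sigma_\Gamma(\nu)=M$, so $\sigma_\Gamma(V)=\mathbb Q^N$ by (G3). Since $\sigma_\Gamma$ kills the constants, both inequalities are equalities, and the kernel of $\sigma_\Gamma|_V$ consists of the constants alone.

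Thus every $L_r/L_{r-1}$ is a line, which gives (1). The inclusion $V\subset\gamma^\perp$ is an equality by dimension, and $\dim V=m+3$ gives the uniqueness in (2). The function $\mathbf 1_J$ is nonconstant and is killed by $\sigma_\Gamma$, so it does not lie in $V$. This proves (2).

Suppose that $E_i$ contains three distinct points $a,b,c$. The space $V\cap\{\sigma_{(a,b)}=\sigma_{(a,c)}\}$ contains $\nu$ and the constants, so it equals $V$ by the same count. The nonzero functional $\sigma_{(a,b)}-\sigma_{(a,c)}$ is therefore a multiple of $\gamma$, whence $C=\{a,b,c\}$. This proves (3).

Finally, a point where $\nu$ minus a linear function is minimal lifts to the lower convex hull of the graph of $\nu$. This applies to the points of $C$ and to the ends of all $e_i$. These points cover $A$, because for $\Gamma=\Gamma_k$ the condition $\gamma(J)\ne0$ says that $\omega_k\in C$. This proves (4). ∎

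### 3.3. The algorithm

By Lemma 3.1, the following finite procedure lists all singular pairs through $\bar x$.

*Step 1.* Choose a path $\Gamma$ and a circuit $C$ whose relation satisfies $\gamma(J)\ne0$. By (3), the equations $\sigma_\Gamma(\nu)=M$ and $\sum\gamma(\omega)\nu(\omega)=0$ determine $\nu$ up to a constant.

*Step 2.* Keep $\nu$ if each $\nu-M_i\ell$ is minimal at the ends of $e_i$. This is a convexity condition on the points $(\ell(\omega),\nu(\omega))$ of the plane. For $\Gamma_k$ with $1\le k\le N$ it reads

$$\sigma_{(\omega_{k-1},\omega_k)}(\nu)\ge M_k.$$

Every other path omits one step $(\omega_k,\omega_{k+1})$. With $M_0=-\infty$ and $M_{N+1}=\infty$, the condition then reads

$$M_k\le\sigma_{(\omega_k,\omega_{k+1})}(\nu)\le M_{k+1}.$$

*Step 3.* Since $\sum_r(|B_r|-1)=4$, the level sets other than $C$ are single points, with the following exceptions: one pair if $|C|=4$, and one triple or two pairs if $|C|=3$. Choose these exceptional sets, and require $w$ to be constant on each of them and on $C$. If this determines $y$ and $(*)$ holds, output $(\nu,y)$.

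In [MMS, Section 3.4] the inequalities of Step 2 are expanded for particular types of circuits. We do not need these expansions.

## 4. Multiplicities

### 4.1. The correspondence theorem

For a singular pair through $\bar x$, let $\Lambda\subset\mathbb Z^3$ be generated by the differences $\omega-\omega'$ with $w(\omega)=w(\omega')$. It has rank three by the uniqueness in Lemma 3.1(2).

**Theorem 4.1.** *Let $\bar x$ satisfy (G3), and let $\bar p=(p_1,\dots,p_N)$ be a generic configuration with $\mathrm{Val}(\bar p)=\bar x$. Let $(\nu,y)$ be a singular pair with $S_\nu\supset\bar x$. Then exactly*

$$\mathrm{mt}(\nu,y)=|\gamma(J)|\cdot[\mathbb Z^3:\Lambda]$$

*singular surfaces through $\bar p$ tropicalize to $S_\nu$ and have their singular point over $y$. Every singular surface through $\bar p$ arises from exactly one such pair. Hence (1) holds with $\mathrm{mt}(S_\nu,\bar x)=\sum_y\mathrm{mt}(\nu,y)$.*

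Since $\mathrm{mt}(\nu,y)>0$, the singular pairs through $\bar x$ are precisely the singular tropical surfaces through $\bar x$ with a marked tropical singular point.

**Proof.** By (G1) and Lemma 2.1, each singular surface through $\bar p$ gives exactly one singular pair. By Lemma 3.1(4), this pair is determined by the tropical surface and the point $y$. It remains to count the points $(\varphi,q)\in I$ that have valuation data $(\nu,y)$ and satisfy $\varphi(p_i)=0$ for all $i$.

*Step 1: coordinates.* Write

$$u=\sum_{r=1}^m s_r\,t^{h_r}\gamma_r,\qquad q_j=t^{-y_j}z_j^{-1}\quad(j=1,2,3).$$

For $\omega\in B_r$ we have

$$u_\omega=t^{h_r}\Big(s_r\gamma_r(\omega)+\sum_{r'>r}t^{h_{r'}-h_r}s_{r'}\gamma_{r'}(\omega)\Big).$$

By descending induction on $r$, we have $\operatorname{ord}u=w$ if and only if all $s_r$ have order zero. Scale $\varphi$ so that $s_1=1$. The points of $I$ with valuation data $(\nu,y)$ are now parametrized by the $N$ coordinates $s_2,\dots,s_m,z_1,z_2,z_3$, each of order zero.

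*Step 2: the point conditions.* Let $\xi_i\in(\mathbb C^*)^3$ be the vector of leading coefficients of $p_i$. In $\varphi(p_i)=\sum u_\omega q^{-\omega}p_i^\omega$, the term of $\omega$ has order $\nu(\omega)-M_i\ell(\omega)$. Dividing by the lowest power of $t$, we get an equation $G_i(s,z,t)=0$. It is holomorphic in a root $\tau$ of $t$, and

$$G_i(s,z,0)=\sum_{\omega\in E_i}\gamma_{r(\omega)}(\omega)\,\xi_i^\omega\,s_{r(\omega)}z^\omega.\tag{4}$$

For $e_i=(a,b)$ put $\chi_i=s_{r(b)}s_{r(a)}^{-1}z^{b-a}$. If $|E_i|=2$, the vanishing of (4) prescribes a nonzero value of $\chi_i$.

Otherwise, by Lemma 3.1(3) and (4), $E_i=C$ consists of three consecutive lattice points on a line, and $\gamma=\pm(1,-2,1)$. The equation is then $(\psi-\psi_0)^2=0$, where $\psi=z^{(b-a)/2}$, $\psi^2=\chi_i$ and $\psi_0\in\mathbb C^*$. This happens for at most one $i$.

Let $D$ be the exponent matrix of $\chi_1,\dots,\chi_N$. Step 3 shows that $\det D\ne0$. So in either case the system $G(s,z,0)=0$ has $|\det D|$ solutions in $(\mathbb C^*)^N$, counted with multiplicity.

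We now apply conservation of number. At an isolated solution of multiplicity $\mu$, the local ring of the complete intersection $\{G=0\}$ is free of rank $\mu$ over $\mathbb C\{\tau\}$. That solution is therefore the limit of exactly $\mu$ solutions over $\mathbb K$, counted with multiplicity. By (G1), the solutions over $\mathbb K$ are simple and give distinct surfaces. The required number is thus $|\det D|$.

*Step 3: the determinant.* Let $U$ be the lattice of functions $c_{r(\omega)}+\langle\beta,\omega\rangle$ with $c\in\mathbb Z^m$ and $\beta\in\mathbb Z^3$. Put $V_{\mathbb Z}=V\cap\mathbb Z^A$. The image of $D$ is $\partial U$. We use (3), together with $\mathbf 1_A\in U$ and $\mathbf 1_J\notin V$, to get

$$[\mathbb Z^N:\partial U]=[\mathbb Z^A:U+\mathbb Z\mathbf 1_J]=[\mathbb Z^A:V_{\mathbb Z}+\mathbb Z\mathbf 1_J]\cdot[V_{\mathbb Z}:U].$$

Pairing with the primitive vector $\gamma$ identifies $\mathbb Z^A/V_{\mathbb Z}$ with $\mathbb Z$. So the first factor is $|\gamma(J)|$.

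Taking the linear part $\beta$ maps $V_{\mathbb Z}$ onto the dual lattice $\Lambda^*=\{\beta:\langle\beta,\Lambda\rangle\subset\mathbb Z\}$, and $U$ is the preimage of $\mathbb Z^3$. So the second factor is $[\Lambda^*:\mathbb Z^3]=[\mathbb Z^3:\Lambda]$. Hence $|\det D|=|\gamma(J)|\cdot[\mathbb Z^3:\Lambda]\neq0$. ∎

**Remark 4.2.** The proof also describes the surfaces. For a solution $(s,z)$ of the limit system, the leading coefficient of $a_\omega$ is $\gamma_{r(\omega)}(\omega)s_{r(\omega)}z^\omega$. If no $E_i$ equals $C$, each solution lifts uniquely. For real $\bar p$, the real surfaces then correspond to the real solutions of this binomial system.

### 4.2. The five types of circuits

We now evaluate the formula to recover the multiplicities of [MMS, Lemmas 4.4 and 4.6–4.9]. A point of $C$ in the relative interior of $\mathrm{Conv}(C)$ is not an end of any $e_i$. So for types **B**, **C** and **E**, the set $J$ consists of this point. We write $\mathrm{Vol}$ for lattice volume.

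*Types **A** and **B**.* Here $|C|=5$, the point $y$ is unique, and $\Lambda$ is generated by the differences of points of $C$. Cramer's rule gives

$$|\gamma(\omega)|\cdot[\mathbb Z^3:\Lambda]=\mathrm{Vol}(\mathrm{Conv}(C\setminus\{\omega\})),\qquad\omega\in C.$$

For a tetrahedron with an interior point (type **B**), the multiplicity is therefore $\mathrm{Vol}(\mathrm{Conv}\,C)$. For the pentatope $\{(0,0,0),(1,0,0),(0,1,0),(0,0,1),(1,p,q)\}$ (type **A**), we have $\Lambda=\mathbb Z^3$ and $\gamma=(p+q,-1,-p,-q,1)$. The multiplicity is $|\gamma(J)|$, which covers the three cases of [MMS, Lemma 4.4(i)].

*Types **C** and **D**.* Here $|C|=4$. Empty lattice triangles are unimodular, so $C$ generates the lattice of its plane. Thus $[\mathbb Z^3:\Lambda]=n_2-n_1$, where $n_1<n_2$ are the lattice heights of the exceptional pair over this plane.

For a triangle with an interior point (type **C**), $\gamma=(1,1,1,-3)$, and we get $3(n_2-n_1)$.

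For a parallelogram (type **D**), $\gamma=(1,-1,-1,1)$ in the order given by $\ell$, so $|\gamma(J)|=1$. By $(*)$, the exceptional pair is where $w$ is smallest off the plane. A pyramid of lattice height at least two over a unit square contains a lattice point at height one. Convexity of $w$ therefore forces $(n_1,n_2)=(-1,1)$. Equality of the minima of $w$ on the two sides of the plane determines $y$. The multiplicity is $2$.

*Type **E**.* Here $|\gamma(J)|=2$, and the index can be computed after projecting along $C$. An exceptional triple that projects to a triangle $\delta$ gives $2\,\mathrm{Vol}(\delta)$. Two pairs that project to $\{(-1,0),(1,0)\}$ and $\{(i,1),(j,-1)\}$, as in [MMS, Lemma 4.2], give $2\cdot4=8$.

## 5. Real pencils with many real singular members

A generic pencil of hypersurfaces of degree $d\ge2$ in $\mathbb P^n$ has $(n+1)(d-1)^n$ singular members over $\mathbb C$ [GKZ, Chapter 9, Example 2.10].

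**Theorem 5.1.** *For all $n\ge3$ and $d\ge2$ there is a generic real pencil of hypersurfaces of degree $d$ in $\mathbb P^n$ whose $(n+1)(d-1)^n$ singular members are all real. It can be chosen to be the pencil through $\binom{n+d}{n}-2$ points of $(\mathbb R^*)^n$.*

**Theorem 5.2.** *Let $\Delta$ be a three-dimensional convex lattice polytope. As $d\to\infty$, there are generic real pencils with Newton polytope $d\Delta$ having at least $4\,\mathrm{Vol}(\Delta)\,d^3+O(d^2)$ real singular members.*

This is the leading term of $\deg\mathrm{Sing}(d\Delta)$. The coefficient in [MMS, Theorem 5.3] is $\frac32\alpha(\Delta)^3$, where $\alpha(\Delta)^3$ is the volume of a simplex contained in $\Delta$. So Theorem 5.2 contains that result.

### 5.1. Critical points and the bound of [MMS]

**Lemma 5.3.** *Let $f,g$ be real Laurent polynomials supported in a lattice polytope $\Delta\subset\mathbb R^n$ that contains a unimodular $n$-simplex. Suppose that $f/g$ has $k\ge1$ nondegenerate critical points in $(\mathbb R^*)^n$. Then there are generic real pencils arbitrarily close to $\langle f,g\rangle$, and all sufficiently close ones have at least $k$ real singular members.*

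**Proof.** A critical point of $f/g$ with value $\lambda$ is a singular point of $f-\lambda g$. Nondegenerate critical points persist under small perturbations, and they stay real under real ones. In particular, every nearby complex pencil meets $\mathrm{Sing}(\Delta)$, which is therefore a hypersurface. The non-generic pencils lie in a proper algebraic subset, so generic real pencils are dense. In a generic pencil, distinct singular points belong to distinct members by (G1). ∎

The next lemma already implies [MMS, Theorem 5.1]: translate its critical points into the torus and apply Lemma 5.3.

**Lemma 5.4.** *Let $T$ be the Chebyshev polynomial of degree $d$, so that $T(\cos\theta)=\cos d\theta$. Then*

$$\frac{T(x)+T(y)+3T(z)}{T(z-2)}$$

*has $2(d-1)^3$ real nondegenerate critical points.*

**Proof.** Choose $x$ and $y$ among the $d-1$ simple roots of $T'$, where $T=\pm1$. The numerator $R(z)$ then has all its $d$ roots in $(-1,1)$, and the denominator $Q(z)$ has all its $d$ roots in $(1,3)$. Rolle's theorem, applied to $R/Q$ and to $Q/R$, gives $2d-2$ real critical points of $R/Q$. They are simple, because $\deg(R'Q-RQ')\le2d-2$. At each resulting point $(x,y,z)$ the Hessian is diagonal with nonzero entries. ∎

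### 5.2. Proof of Theorem 5.1

Put $H(a,b)=\prod_{k=1}^d(a-kb)$, and let $H_1$ be its derivative in the first variable. By Rolle's theorem, $H_1(a,1)$ has $d-1$ simple positive roots.

In homogeneous coordinates $z_0,\dots,z_n$, with $z_{-1}=z_{n+1}=0$ and $\varepsilon\neq0$ real and small, set

$$f=\sum_{j=0}^n\varepsilon^{-(d-1)j}H(z_j,\varepsilon z_{j-1}),\qquad g=\sum_{j=0}^n\varepsilon^{(d-1)j}H(z_j,\varepsilon z_{j+1}).$$

We show that $f/g$ has $(d-1)^n$ real nondegenerate critical points near each of the $n+1$ coordinate points.

Fix $i$ and substitute $z_j=\varepsilon^{|j-i|}Z_j$, with $Z_i=1$. Up to constant factors, $f$ and $g$ become

$$\begin{aligned}
F&=\sum_{j>i}\varepsilon^{j-i}H(Z_j,Z_{j-1})+\sum_{j\le i}\varepsilon^{(2d-1)(i-j)}H(Z_j,\varepsilon^2Z_{j-1}),\\
G&=\sum_{j<i}\varepsilon^{i-j}H(Z_j,Z_{j+1})+\sum_{j\ge i}\varepsilon^{(2d-1)(j-i)}H(Z_j,\varepsilon^2Z_{j+1}).
\end{aligned}\tag{5}$$

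Both equal $1$ at $\varepsilon=0$. For $j>i$, formula (5) gives

$$\partial_jF\equiv\varepsilon^{j-i}H_1(Z_j,Z_{j-1}),\qquad \partial_jG\equiv0\pmod{\varepsilon^{j-i+1}}.$$

The symmetric statement holds for $j<i$. So the critical point equations

$$\varepsilon^{-|j-i|}\,(G\,\partial_jF-F\,\partial_jG)=0,\qquad j\ne i,$$

are polynomial in $Z$ and $\varepsilon$. At $\varepsilon=0$ they read

$$H_1(Z_j,Z_{j-1})=0\quad(j>i),\qquad H_1(Z_j,Z_{j+1})=0\quad(j<i).$$

This system is triangular. Moving away from $Z_i=1$, each equation has $d-1$ simple positive roots in its new variable. This gives $(d-1)^n$ nondegenerate real solutions, which persist for small $\varepsilon$ by the implicit function theorem.

The resulting critical points have nonzero coordinates and tend to the $i$-th coordinate point as $\varepsilon\to0$. Different $i$ therefore give different points. Lemma 5.3 now proves the first assertion.

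For the second assertion take $\varepsilon=-\eta^d$ with $\eta>0$ small. In (5), put $i=1$ and $Z_j=\eta^{-|j-1|}Y_j$. As $\eta\to0$,

$$F\to1-Y_2^d+Y_3^d-\dots\pm Y_n^d,\qquad G\to1-Y_0^d.$$

The limits vanish transversally at the point $Y_0=Y_2=1$, $Y_3=\dots=Y_n=0$. So for small $\eta$, the base locus of any real pencil close to $\langle f,g\rangle$ contains a real manifold of dimension $n-2$. For a generic such pencil the base locus is irreducible, so its real points are Zariski dense in it. By (G2), some $\binom{n+d}{n}-2$ of these points, chosen in the torus, cut out the pencil. ∎

### 5.3. Proof of Theorem 5.2

We first note that the bound of [MMS, Theorem 5.3] needs nothing further. The polytope $d\Delta$ contains a lattice translate of an integer multiple of a unimodular simplex, with factor $\alpha(\Delta)d+O(1)$. Place $f$ and $g$ from Section 5.2 on it by a monomial change of coordinates. Lemma 5.3 then gives $4\alpha(\Delta)^3d^3+O(d^2)$ real singular members.

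To use the whole volume we combine Viro polynomials [Vi] with the Knudsen–Mumford–Waterman theorem, as Bertrand does for Betti numbers [Be]. That theorem [KKMS, Chapter III] provides an integer $k\ge1$ and a convex piecewise linear function $\rho$ on $k\Delta$ whose linearity domains are unimodular simplices. There are $k^3\mathrm{Vol}(\Delta)$ of them.

Translate $\Delta$ so that $0\in\Delta$, and put $m=\lfloor d/k\rfloor$. Then $mk\Delta\subset d\Delta$, and we may assume $m\ge6$. For each simplex $\delta$ of the triangulation, the interior lattice points of $m\delta$ form a copy of the standard simplex of size $m-4$. By Section 5.2 they support real polynomials $f_\delta,g_\delta$ whose ratio has $4(m-5)^3$ nondegenerate critical points in $(\mathbb R^*)^3$.

For real $t>0$, let $f_t$ and $g_t$ be obtained from $\sum f_\delta$ and $\sum g_\delta$ by multiplying the coefficient of $z^\omega$ by $t^{\rho(\omega/m)}$. On $m\delta$ the exponent equals an affine function $c+\langle\beta,\omega\rangle$, and outside $m\delta$ it is strictly larger than this function. Hence, as $t\to0$,

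$$t^{-c}f_t(t^{-\beta}z)\to f_\delta(z),\qquad t^{-c}g_t(t^{-\beta}z)\to g_\delta(z).$$

Each of the above critical points $z$ of $f_\delta/g_\delta$ thus gives a real nondegenerate critical point $t^{-\beta}(z+o(1))$ of $f_t/g_t$. Different simplices have different gradients $\beta$, so these points are distinct for small $t$. Their number is

$$k^3\,\mathrm{Vol}(\Delta)\cdot4(m-5)^3=4\,\mathrm{Vol}(\Delta)\,d^3+O(d^2),$$

and Lemma 5.3 completes the proof. ∎

## References

[Be] B. Bertrand, *Asymptotically maximal families of hypersurfaces in toric varieties*, Geom. Dedicata 118 (2006), 49–70.

[DFS] A. Dickenstein, E. M. Feichtner, B. Sturmfels, *Tropical discriminants*, J. Amer. Math. Soc. 20 (2007), 1111–1133.

[DT] A. Dickenstein, L. F. Tabera, *Singular tropical hypersurfaces*, Discrete Comput. Geom. 47 (2012), 430–453.

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

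[Ha] J. Harris, *Algebraic Geometry: A First Course*, Springer, 1992.

[Ka] M. M. Kapranov, *A characterization of A-discriminantal hypersurfaces in terms of the logarithmic Gauss map*, Math. Ann. 290 (1991), 277–285.

[KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Math. 339, Springer, 1973.

[MMS] H. Markwig, T. Markwig, E. Shustin, *Enumeration of complex and real surfaces via tropical geometry*, Adv. Geom. 18 (2018), 69–100; arXiv:1503.08593.

[MMS1] H. Markwig, T. Markwig, E. Shustin, *Tropical surface singularities*, Discrete Comput. Geom. 48 (2012), 879–914.

[MMSS] H. Markwig, T. Markwig, K. Shaw, E. Shustin, *Tropical floor plans and enumeration of complex and real multi-nodal surfaces*, arXiv:1910.08585.

[Mi] G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*, J. Amer. Math. Soc. 18 (2005), 313–377.

[Si] U. Sinichkin, *Enumeration of algebraic and tropical singular hypersurfaces*, arXiv:2011.02346.

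[ST] B. Sturmfels, J. Tevelev, *Elimination theory for tropical varieties*, Math. Res. Lett. 15 (2008), 543–562.

[Vi] O. Viro, *Patchworking real algebraic varieties*, arXiv:math/0611382.
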